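\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Ver}{V}
\DeclareMathOperator{\Edg}{E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lor}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{On the Alexander polynomial of Eulerian digraphs and alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hafner, M\'esz\'aros and Vidinas (2024) expanded the Alexander polynomial of an
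Eulerian digraph in volumes of root polytopes, and Gao and Yuan (2026) proved
that its coefficients are log-concave. We give a multivariate volume formula with
no cancellation: if the edges of a digraph are colored so that each color class
is balanced, then the number of arborescences with prescribed color counts is a
single mixed volume of root polytopes. Hence $\det(\overline{L_1}+t\overline{L_2})$
is log-concave for any two Eulerian Laplacians, the case $L_2=L_1^T$ being that of
Gao and Yuan. The formula applies to every alternating link, special or not. We
use it to prove Stoimenow's log-concave form of Fox's conjecture for a class of
alternating links with crossings of both signs. This class contains all special
alternating links and all alternating Montesinos links. The conjecture for
arbitrary alternating links remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta_K(t)$ be the Alexander polynomial of an oriented link $K$, and write
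$\sim$ for equality up to a factor $\pm t^k$. When $K$ is alternating,
$\Delta_K(-t)$ can be normalized to have nonnegative coefficients
\cite{Crowell,Mur58}. Fox \cite{Fox} predicted in 1962 that these coefficients are
trapezoidal, and Stoimenow proposed the following stronger statement.

\begin{conjecture}[\cite{Sto}]\label{conj}
For a nonsplit alternating link $K$, the coefficients $a_k$ of $\Delta_K(-t)$ have
no internal zeros and satisfy $a_k^2\geq a_{k-1}a_{k+1}$.
\end{conjecture}

Trapezoidality is known for two-bridge links by Hartley \cite{Har}, for a family
of algebraic links by Murasugi \cite{Mur85}, and for diagrammatic Murasugi sums of
length less than three by Azarpendar, Juh\'asz and K\'alm\'an \cite{AJK}. Less is
known about log-concavity. Banfield \cite{Ban} treated two-bridge knots. Hafner,
M\'esz\'aros and Vidinas \cite{HMV1} treated special alternating links, that is,
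links with an alternating diagram whose crossings all have one sign.
K\'alm\'an, M\'esz\'aros and Postnikov \cite{KMP} gave a second proof of this case,
and Gao and Yuan \cite{GY} sharpened the inequalities. Boninger \cite{Bon} set out
to extend the Lorentzian methods of \cite{HMV1,KMP} to diagrams with both signs.
He found a four-variable refinement of $\Delta_K$, but it is not denormalized
Lorentzian in general; it fails, for instance, for the Montesinos knot $8_{10}$.

In this paper we strengthen the volume formula of \cite{HMV2} and use it to handle
many diagrams with both signs.

\subsection{Notation and graph theory definitions}

Digraphs may have loops and multiple edges. A set of edges is \textbf{balanced} if
at every vertex as many of its edges enter as leave. A digraph is
\textbf{Eulerian} if it is connected and its edge set is balanced. It is an
\textbf{alternating dimap} if, in addition, it is drawn on the sphere with incoming
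and outgoing edges alternating around each vertex. Fix a root vertex $r$. An
\textbf{arborescence} is a spanning tree whose edges all point away from $r$. The
\textbf{Laplacian} of a set of edges is
$L=\sum_{u\to v}\mathbf e_u(\mathbf e_u-\mathbf e_v)^T$, and $\overline L$ is $L$
without the row and column of $r$.

A \textbf{balanced coloring} of an Eulerian digraph $D$ is a partition of
$\Edg(D)$ into nonempty balanced sets $E_1,\dots,E_m$. If $L_i$ is the Laplacian of
$E_i$, the matrix-tree theorem gives
\begin{equation}\label{eq:F}
F_D(w_1,\dots,w_m):=\sum_{A\text{ arborescence}}\ \prod_{i=1}^m w_i^{|A\cap E_i|}
=\det\big(w_1\overline{L_1}+\dots+w_m\overline{L_m}\big).
\end{equation}

\subsection{The Alexander polynomial of an Eulerian digraph}

Murasugi and Stoimenow \cite{MS} attached to an Eulerian digraph $D$ with Laplacian
$L$ the polynomial $P_D(t)=\det(\overline L+t\overline L^T)$. For an alternating
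dimap it is $\Delta_K(-t)$, where $K$ is the associated special alternating link.
The main theorem of \cite{HMV2} (Theorem 1.7 there) expands $P_D(t)$ in powers of
$t-1$, with sums of volumes of root polytopes as coefficients. Conjecture 1.6 of
that paper asserts that $P_D$ is log-concave. Gao and Yuan \cite{GY} proved this,
also for real edge weights and for flat vector arrangements, by writing each
coefficient as a mixed volume of projected hypersimplices.

The polynomial $P_D$ is a special case of \eqref{eq:F}: add a reversed copy of each
edge of $D$, and give the copies a second color. Our first result covers every
balanced coloring.

\subsection{The polynomial $F_D$ in terms of root polytopes}

A \textbf{tension} is a function on edges of the form
$(u\to v)\mapsto\psi(u)-\psi(v)$. Let $\Lambda$ be the quotient of $\Z^{\Edg(D)}$ by
the integer tensions, and let $b_e\in\Lambda$ be the class of the edge $e$. The
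vectors $b_e$ represent the oriented dual of the graphic matroid, so their convex
hull is the root polytope used in \cite{Tot,HMV2}. We take one root polytope for
each color:
\[
Q_i=\conv\{b_e: e\in E_i\}.
\]
Since $E_i$ is balanced, the functional $\phi_i(\ell)=\sum_{e\in E_i}\ell(e)$ is well
defined on $\Lambda$. Each $Q_i$ lies in a translate of
$U=\bigcap_j\ker\phi_j\subseteq\Lambda\otimes\R$, a space of dimension
$d=|\Edg(D)|-|\Ver(D)|+1-m$. Normalize volume so that $U\cap\Lambda$ has covolume one,
and define the \textbf{mixed volumes} $\MV_\beta$ by
\[
\vol(\lambda_1Q_1+\dots+\lambda_mQ_m)=\sum_{\beta_1+\dots+\beta_m=d}
\MV_\beta\,\prod_{i=1}^m\frac{\lambda_i^{\beta_i}}{\beta_i!}
\qquad(\lambda_i\geq 0).
\]

\begin{theorem}\label{thm:main}
For every balanced coloring of an Eulerian digraph $D$,
\[
F_D(w_1,\dots,w_m)=\sum_{\beta}\MV_\beta\ \prod_{i=1}^m w_i^{|E_i|-1-\beta_i}.
\]
\end{theorem}

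In particular $F_D$ is dually Lorentzian (see Section \ref{sec:lor}). For two colors
we obtain a complete description. An \textbf{Eulerian Laplacian} is a real square
matrix with nonpositive off-diagonal entries whose rows and columns all sum to zero.

\begin{theorem}\label{thm:two}
If $L_1$ and $L_2$ are Eulerian Laplacians of the same size, then the coefficients of
$\det(\overline{L_1}+t\overline{L_2})$ are nonnegative and log-concave with no
internal zeros. Conversely, every polynomial with constant term $1$ and positive
log-concave coefficients has this form.
\end{theorem}

Taking $L_2=L_1^T$ recovers the log-concavity of $P_D$. In that case \cite{GY} also
proves a sharper quadratic inequality, which we do not recover.

\subsection{Alternating links in terms of root polytopes}

Let $X$ be a connected alternating diagram of $K$ with at least one crossing.
Crowell's digraph $\mathcal G(X)$ has the crossings as vertices, and each edge of the
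diagram is directed from its overpassing end to its underpassing end. Number the
regions of $X$ by integers so that the region on the right of each edge of the
oriented link has number one greater than the region on its left. The
\textbf{height} $h(e)$ of an edge is the number of the region on its left.

\begin{theorem}\label{thm:links}
The Seifert circles $\gamma$ of $X$ form a balanced coloring of $\mathcal G(X)$, and
$h$ is constant on each of them. With $\MV_\beta$ the mixed volumes of this coloring,
\[
\Delta_K(-t)\sim\sum_\beta \MV_\beta\; t^{\sum_\gamma h(\gamma)\beta_\gamma}.
\]
\end{theorem}

The volume formulas in \cite[Corollary 1.8]{HMV2} and \cite{GY} apply only to special
alternating links.

\subsection{Log-concavity for links with crossings of both signs}\label{sub:both}

A \textbf{Conway circle} is a simple closed curve on the sphere that meets the diagram
transversally in four points, away from the crossings. It is \textbf{antiparallel}
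if the link passes through these points alternately inward and outward, and
\textbf{parallel} otherwise. Disjoint antiparallel Conway circles cut a diagram into
\textbf{pieces}. In each piece we collapse every complementary disc to a four-valent
vertex, called a \textbf{hole}.

The \textbf{axial corners} of a crossing are the corner between its two incoming edges
and the corner between its two outgoing edges. A hole is \textbf{flanked} if two
opposite corners of it lie in the same regions of the piece as the two axial corners
of some crossing of that piece. For example, a hole that shares a bigon with a crossing
is flanked.

\begin{theorem}\label{thm:both}
Suppose that a connected alternating diagram of $K$ can be cut along disjoint
antiparallel Conway circles so that each piece satisfies one of the following:
\begin{enumerate}
\item it has no negative crossing;
\item it has no positive crossing, and all its holes are flanked.
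\end{enumerate}
Then Conjecture \ref{conj} holds for $K$. The same is true with the two signs
interchanged.
\end{theorem}

With no circles at all, this is the theorem of \cite{HMV1}. For the next statement, a
\textbf{rational tangle} is built from one crossing by repeatedly attaching a new
crossing to two adjacent ends.

\begin{corollary}\label{cor:mont}
Let $X$ be an oriented alternating diagram obtained by replacing the vertices of a
connected four-valent plane graph by rational tangles. Suppose that, among the tangles
bounded by parallel Conway circles, the last attached crossings all have the same sign.
Then Conjecture \ref{conj} holds for the link of $X$. In particular, it holds for every
alternating Montesinos link, with any orientation.
\end{corollary}

This includes the two-bridge case of \cite{Ban} and all alternating pretzel links. To
our knowledge the Montesinos case is new. We do not prove Conjecture \ref{conj} in
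general.

\medskip
\noindent\textbf{Roadmap of the paper.}
Section \ref{sec:arb} proves Theorem \ref{thm:main}. Section \ref{sec:lor} draws its
Lorentzian consequences, including Theorem \ref{thm:two}. Section \ref{sec:crowell}
proves Theorem \ref{thm:links}, and Section \ref{sec:both} proves Theorem
\ref{thm:both} and Corollary \ref{cor:mont}. Section \ref{sec:note} shows where the
method stops. Background is recalled where it is first used.

\section{On colored arborescences of Eulerian digraphs}\label{sec:arb}

The proof of Theorem \ref{thm:main} combines T\'othm\'er\'esz's triangulation of the
root polytope \cite[Theorem 4.1]{Tot} with the Cayley trick \cite{HRS,Pos}. We include
a proof of the part of her theorem that we need.

Let $C$ be the cone spanned by all the $b_e$. For an arborescence $A$, let $C_A$ be the
cone spanned by $\{b_e:e\notin A\}$. This set is a basis of $\Lambda$, because every
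integer function on the edges differs by a unique integer tension from one that
vanishes on $A$.

\begin{lemma}[\cite{Tot}]\label{lem:cones}
The cones $C_A$ cover $C$ and have disjoint interiors.
\end{lemma}

\begin{proof}
Represent a point of $C$ by a function $\ell\geq0$ on the edges, regarded as edge
lengths. An Eulerian digraph is strongly connected, so every vertex $v$ has a finite
directed distance $\delta(v)$ from $r$. The function
$\ell(u\to v)+\delta(u)-\delta(v)$ represents the same point, is nonnegative, and
vanishes on an arborescence of shortest paths. So the cones cover $C$.

Now let $\ell,\ell'\geq0$ represent the same point and vanish on arborescences $A$ and
$A'$, respectively. Write $\ell'-\ell$ as the tension of $\psi$, with $\psi(r)=0$.
Replacing $\ell$ by $\ell'$ changes the length of every path from $r$ to $v$ by
$-\psi(v)$. All distances from $r$ are zero for both functions, so $\psi=0$ and
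$\ell=\ell'$. If the point is interior to $C_A$, then $\ell$ vanishes only on $A$, and
hence $A'=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\lambda_1,\dots,\lambda_m>0$, and let $H$ be the affine space given by
$\phi_i=\lambda_i$ for all $i$. We have $\phi_i(b_e)=1$ for $e\in E_i$ and
$\phi_i(b_e)=0$ otherwise. Therefore
\[
C\cap H=\lambda_1Q_1+\dots+\lambda_mQ_m .
\]
Let $A$ be an arborescence. Each $E_i$ contains a directed cycle, so
$\beta_i(A):=|E_i\setminus A|-1$ is nonnegative. In the lattice basis
$\{b_e:e\notin A\}$, the functional $\phi_i$ is the sum of the coordinates indexed by
$E_i\setminus A$. Thus $C_A\cap H$ is a product of standard simplices, the $i$th of
dimension $\beta_i(A)$ and dilated by $\lambda_i$. Its relative interior lies in the
interior of $C_A$. By Lemma \ref{lem:cones},
\[
\vol(\lambda_1Q_1+\dots+\lambda_mQ_m)
=\sum_A\ \prod_{i=1}^m\frac{\lambda_i^{\beta_i(A)}}{\beta_i(A)!}.
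\]
So $\MV_\beta$ is the number of arborescences with $|A\cap E_i|=|E_i|-1-\beta_i$ for
all $i$.
\end{proof}

In an alternating dimap, each face lies either to the left of all its boundary edges or
to the right of all of them. The boundaries of the left faces form a balanced coloring,
the \textbf{face coloring}. The next fact appears for Crowell's digraph in \cite{HMV1},
and is closely related to Postnikov's results on root polytopes of bipartite graphs
\cite[Section 12]{Pos}.

\begin{lemma}\label{lem:01}
For the face coloring of an alternating dimap $D$ with at least one edge, every
coefficient of $F_D$ is $0$ or $1$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ and $\mathcal F'$ be the sets of left and right faces. The lattice
$\Lambda$ is dual to the lattice of integer circulations. The latter is generated by
the face boundaries, with the single relation that the left ones and the right ones
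have the same sum. Hence
\[
\Lambda\cong\Big\{(a,c)\in\Z^{\mathcal F}\oplus\Z^{\mathcal F'}:
\textstyle\sum_f a_f=\sum_{f'}c_{f'}\Big\},
\]
and $b_e=(\mathbf e_f,\mathbf e_{f'})$, where $f$ and $f'$ are the faces to the left
and right of $e$. Here $U$ is the subspace $a=0$, and every $Q_f$ is a translate of a
face of the standard simplex in $\R^{\mathcal F'}$. Mixed volumes are monotone, and
this simplex has volume $1/d!$, so $\MV_\beta\leq1$. By Theorem \ref{thm:main},
$\MV_\beta$ is a nonnegative integer.
\end{proof}

\section{$F_D$ as a dually Lorentzian polynomial}\label{sec:lor}

\subsection{Lorentzian polynomials}

Let $N$ be the linear operator $w^\alpha\mapsto w^\alpha/\alpha!$. A set $J\subset\Z^m$
is \textbf{M-convex} if, whenever $\alpha,\alpha'\in J$ and $\alpha_i>\alpha'_i$, there
is a $j$ with $\alpha_j<\alpha'_j$ such that $\alpha-\mathbf e_i+\mathbf e_j$ and
$\alpha'+\mathbf e_i-\mathbf e_j$ lie in $J$. This condition is invariant under
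translation and under $J\mapsto-J$. We use the following results of Br\"and\'en and Huh
\cite{BH}, counting $0$ as Lorentzian.

\begin{enumerate}
\item[(L1)] For convex bodies $K_i$, the polynomial $\vol(\sum w_iK_i)$ is Lorentzian
(Theorem 4.1).
\item[(L2)] A Lorentzian polynomial has M-convex support, and
$N(\sum_{\alpha\in J}w^\alpha)$ is Lorentzian for every M-convex set
$J\subset\Z^m_{\geq 0}$ (Theorems 2.25 and 3.10).
\item[(L3)] If $N(f)$ and $N(g)$ are Lorentzian, so is $N(fg)$ (Corollary 3.8).
\item[(L4)] Taking a partial derivative, or setting a variable to zero, preserves the
Lorentzian property (Section 2).
\item[(L5)] $N(\sum a_kx^ky^{n-k})$ is Lorentzian if and only if $(a_k)$ is nonnegative
and log-concave with no internal zeros (Example 2.26).
\end{enumerate}

Let $\Lor$ be the class of homogeneous Laurent polynomials $f$ such that $w^\kappa f$ is
a polynomial and $N(w^\kappa f)$ is Lorentzian, for some monomial $w^\kappa$. By (L3)
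and (L4), every monomial that makes $w^\kappa f$ a polynomial then works. Put
$f^\vee(w)=f(w_1^{-1},\dots,w_m^{-1})$. Following Ross, S\"uss and Wannerer \cite{RSW},
call $f$ \textbf{dually Lorentzian} if $f^\vee\in\Lor$. The following closure properties
are known \cite{BLP,RSW}.

\begin{lemma}\label{lem:closure}
The class $\Lor$ and the class of dually Lorentzian polynomials are both closed under
taking products, extracting the coefficient of a power of one variable, and setting two
variables equal.
\end{lemma}

\begin{proof}
These operations are compatible with $f\mapsto f^\vee$ and with multiplication by
monomials, so it suffices to treat polynomials in $\Lor$. Products are (L3). The
normalization of the coefficient of $w_1^k$ in $f$ is $\partial_1^kN(f)|_{w_1=0}$, so
(L4) applies. Finally, for $n\geq\deg f$, the polynomial $f(u,u,w_3,\dots)$ is the
coefficient of $w_1^nw_2^n$ in
\[
f\cdot\sum_{0\leq a,b\leq n}w_1^aw_2^bu^{2n-a-b},
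\]
and the second factor lies in $\Lor$ by (L2).
\end{proof}

\subsection{Consequences of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:dual}
For every balanced coloring of an Eulerian digraph $D$, the polynomial $F_D$ is dually
Lorentzian. For the face coloring of an alternating dimap, $F_D$ also lies in $\Lor$.
\end{proposition}

\begin{proof}
With $\kappa_i=|E_i|-1$, Theorem \ref{thm:main} says that
$N(w^\kappa F_D^\vee)=\vol(\sum w_iQ_i)$. This is Lorentzian by (L1). By (L2), the
support of $F_D^\vee$ is M-convex, and hence so is that of $F_D$. For a face coloring,
Lemma \ref{lem:01} and (L2) now give $F_D\in\Lor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
An Eulerian Laplacian is a nonnegative combination of Laplacians of directed cycles.
Suppose first that the coefficients in these combinations are rational. After scaling
both matrices, $L_1$ and $L_2$ are the Laplacians of two balanced sets of edges. If
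their union is disconnected, the determinant is zero. If one set is empty, it is a
monomial. Otherwise Proposition \ref{prop:dual} and (L5) give the claim. The general
case follows by taking limits. Indeed, a nonnegative sequence is log-concave with no
internal zeros exactly when $a_ia_j\geq a_{i-1}a_{j+1}$ for all $i\leq j$, and this is a
closed condition.

For the converse, let $1=a_0,a_1,\dots,a_n$ be positive and log-concave. Put
$\rho_i=a_i/a_{i-1}$ and $\rho_{n+1}=0$, so that $\rho_1\geq\dots\geq\rho_{n+1}$. Use the
vertices $0,\dots,n$, with root $0$. Let $L_1$ be the Laplacian of the cycle
$0\to n\to\dots\to1\to0$. Let $L_2$ be the sum over $j=1,\dots,n$ of
$\rho_j-\rho_{j+1}$ times the Laplacian of the cycle $0\to1\to\dots\to j\to0$. Then
$\overline{L_1}+t\overline{L_2}$ is tridiagonal, with entries $1+t\rho_i$, $-t\rho_i$
and $-1$ in positions $(i,i)$, $(i-1,i)$ and $(i,i-1)$. Its leading principal minors
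satisfy $d_0=1$, $d_1=1+t\rho_1$ and
\[
d_i-d_{i-1}=t\rho_i(d_{i-1}-d_{i-2}).
\]
Hence $d_n=\sum_i a_it^i$.
\end{proof}

\section{$F_D$ and the Alexander polynomial of alternating links}\label{sec:crowell}

We recall Crowell's model, with the conventions of \cite[Section 6.1]{HMV2}. The two
edges of $\mathcal G(X)$ that enter a crossing are its two underpassing edges. Give
weight $t$ to the one on the right of the oriented overpass and weight $1$ to the one on
the left. Crowell's theorem \cite[Theorem 2.12]{Crowell} states that, for any root,
$\Delta_K(-t)$ agrees up to $\sim$ with the sum over arborescences of the product of the
edge weights.

\begin{proof}[Proof of Theorem \ref{thm:links}]
Draw a crossing $c$ with both strands pointing upward, and let $k_c$ be the number of
the region on its left. The two left edges at $c$ have height $k_c$ and the two right
edges have height $k_c+1$. The oriented smoothing joins the two left edges and joins the
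two right edges. So $h$ is constant on Seifert circles. Each of these two pairs consists
of an overpassing edge and an underpassing edge, that is, of an edge leaving $c$ and an
edge entering $c$ in $\mathcal G(X)$. So every Seifert circle is balanced.

For either sign of $c$, the underpassing edge on the right of the overpass is one of the
two right edges, and the other underpassing edge is one of the two left edges. Thus an
edge $e$ entering $c$ has weight $t^{h(e)-k_c}$. An arborescence has exactly one edge
entering each crossing other than the root, so the numbers $k_c$ contribute only a fixed
power of $t$. Therefore $\Delta_K(-t)\sim F_{\mathcal G(X)}(w)$ at
$w_\gamma=t^{h(\gamma)}$. Now apply Theorem \ref{thm:main} and the symmetry
$\Delta_K(t)\sim\Delta_K(t^{-1})$.
\end{proof}

\section{Log-concavity for links with crossings of both signs}\label{sec:both}

To each piece we attach a polynomial with one extra variable for each hole. Gluing
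pieces then becomes a combination of the operations in Lemma \ref{lem:closure}. Positive
pieces give dually Lorentzian polynomials by Proposition \ref{prop:dual}. Negative pieces
give the same kind of polynomial in the inverted variables, and flanking lets us use the
second half of that proposition to undo the inversion.

\subsection{Diagrams with holes}

A \textbf{diagram with holes} is a connected directed graph on the sphere, with two
edges entering and two leaving each vertex, together with a checkerboard coloring of its
regions. A vertex is a hole if its edges alternate between incoming and outgoing, and is
a crossing otherwise. The \textbf{color} of a crossing is the color of its axial corners.

We make black crossings positive and white crossings negative. Then, at every crossing,
the overpass sweeps the black corners when it is rotated counterclockwise. This is the
standard description of an alternating diagram. So connected oriented alternating
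diagrams with at least one crossing, and all their pieces, are diagrams with holes.
Exchanging the two colors gives the mirror image.

Let $Y$ be an oriented alternating link diagram, possibly disconnected, with Conway
polynomial $\nabla_Y(z)$. Since the signs in the Alexander polynomial alternate, we can
write
\[
\nabla_Y\big(\sqrt{-1}\,(s+s^{-1})\big)=\varepsilon_Y\,A_Y(s),\qquad
|\varepsilon_Y|=1,\quad A_Y\in\Z_{\geq0}[s,s^{-1}].
\]
Thus $A_Y(s)=A_Y(s^{-1})$, and $A_Y(s)$ equals $\Delta(-s^2)$ up to a sign and a power of
$s$. It is unchanged by mirroring, and it is zero if $Y$ is disconnected. The number
$A_Y(1)$ is the determinant of the link. For a connected alternating diagram this is the
number of spanning trees of the checkerboard graph \cite{Crowell}. So in all cases
$A_Y(1)$ counts the ways to smooth all crossings, ignoring orientations, into a single
circle.

\begin{definition}
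Let $X$ be a diagram with hole set $\mathcal H$. For $S\subseteq\mathcal H$, form $X_S$ by
smoothing the holes in $S$ so that their black corners merge, and the remaining holes so
that their white corners merge. Both smoothings respect orientations, and $X_S$ is
alternating. Put
\[
Z_X(s,p)=\sum_{S\subseteq\mathcal H}A_{X_S}(s)\prod_{h\in S}p_h .
\]
Call $X$ \textbf{good} if, for some integer $M$,
\[
Z_X^{[M]}(x,y,\pi):=(xy)^{M/2}\,Z_X\Big(\sqrt{x/y},\ \big(\pi_h/\sqrt{xy}\big)_{h\in\mathcal H}\Big)
\]
is a dually Lorentzian Laurent polynomial in $x$, $y$ and the $\pi_h$.
\end{definition}

\begin{lemma}\label{lem:glue}
Suppose an antiparallel Conway circle cuts $X$ into $X'$ and $X''$, creating holes $h'$
and $h''$. If $X'$ and $X''$ are good, then so is $X$.
\end{lemma}

\begin{proof}
Smooth all holes of $X$ in any way, obtaining a link diagram $Y$. Make the same smoothings
in $X'$ and $X''$. Let $Y'_b,Y'_w$ and $Y''_b,Y''_w$ be the results of also smoothing $h'$
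and $h''$, where the subscript gives the color that merges. Conway's formula for a sum of
tangles \cite{Con} reads
\begin{equation}\label{eq:conway}
\nabla_Y=\nabla_{Y'_b}\nabla_{Y''_w}+\nabla_{Y'_w}\nabla_{Y''_b}.
\end{equation}
Indeed, as functions of the tangle on one side of the circle, both sides satisfy the skein
relation and vanish when the tangle has a split closed component. So it is enough to check
the two crossingless tangles, for which \eqref{eq:conway} is immediate.

A smoothing of $Y$ is a single circle exactly when neither side contains a closed curve and
the two sides pair the four points differently. Hence
\[
A_Y(1)=A_{Y'_b}(1)A_{Y''_w}(1)+A_{Y'_w}(1)A_{Y''_b}(1).
\]
This says that equality holds in the triangle inequality for \eqref{eq:conway} at
$z=2\sqrt{-1}$. If both products on the right of \eqref{eq:conway} are nonzero, they
therefore carry the same factor $\varepsilon$. In every case we obtain the polynomial
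identity
\[
A_Y=A_{Y'_b}A_{Y''_w}+A_{Y'_w}A_{Y''_b}.
\]
Now sum over the smoothings of the holes of $X$. We find that $Z_X^{[M'+M''-1]}$ is obtained
from $Z_{X'}^{[M']}Z_{X''}^{[M'']}$ by setting $\pi_{h'}=\pi_{h''}$ and extracting the
coefficient of the first power of this variable. Lemma \ref{lem:closure} completes the
proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:both}}

Suppose that all crossings of $X$ have the same color. Let $G$ be the checkerboard graph
whose $n$ vertices are the regions of that color; if there are no crossings, use black.
Each crossing gives an edge of $G$, which we direct from the axial corner between the
incoming edges to the axial corner between the outgoing edges. Each hole gives an undirected
edge.

Along the boundary of one of these regions, the orientation of the diagram reverses at every
crossing and at no hole. So the directed edges alternate between incoming and outgoing around
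each vertex of $G$. In particular they form a balanced set $G_0$. Let $L$ be its Laplacian,
let $L_h$ be the Laplacian of a directed two-cycle on the ends of the hole $h$, and put
\[
R(x,y,\pi)=\det\Big(x\overline L+y\overline L^T+\sum_{h\in\mathcal H}\pi_h\overline{L_h}\Big).
\]

\begin{lemma}\label{lem:det}
If the color is black, then $Z_X^{[n-1]}=R(x,y,\pi)$. If it is white, then
\[
Z_X^{[|\mathcal H|-n+1]}=R(y^{-1},x^{-1},\pi^{-1})\prod_{h\in\mathcal H}\pi_h .
\]
\end{lemma}

\begin{proof}
Suppose the color is black. By the matrix-tree theorem, $R(s,s^{-1},p)$ is a sum over the
spanning trees of $G$. A directed edge has weight $s$ if it points away from the root and
$s^{-1}$ otherwise, and a hole $h$ has weight $p_h$.

Consider the coefficient of $\prod_{h\in S}p_h$. Let $G_S$ be obtained from $G$ by contracting
$S$ and deleting the other holes. If $S$ contains a cycle or $G_S$ is disconnected, then the
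coefficient is zero and $X_S$ is disconnected. Otherwise $X_S$ is a connected special
alternating diagram with alternating dimap $G_S$, and the coefficient is
$\det(s\overline{L'}+s^{-1}\overline{L'}^T)$, where $L'$ is the Laplacian of $G_S$. This
determinant has nonnegative coefficients and is invariant under $s\mapsto s^{-1}$. By the
theorem of Murasugi and Stoimenow (\cite[Theorem 2]{MS}, \cite[Theorem 1.4]{HMV2}) it
therefore equals $A_{X_S}(s)$. Thus $Z_X(s,p)=R(s,s^{-1},p)$, and the first formula follows
because $R$ is homogeneous of degree $n-1$.

If the color is white, apply this to the mirror image. Mirroring replaces each $S$ by its
complement, so $Z_X(s,p)=R(s,s^{-1},p^{-1})\prod_hp_h$. For $s=\sqrt{x/y}$ and
$p_h=\pi_h/\sqrt{xy}$ we have
$(s,s^{-1},p_h^{-1})=\sqrt{xy}\,(y^{-1},x^{-1},\pi_h^{-1})$, which gives the second formula.
\end{proof}

\begin{lemma}\label{lem:pos}
A diagram with holes that has no negative crossing is good.
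\end{lemma}

\begin{proof}
Take the edges of $G_0$ in one color and their reverses in a second color. Add a two-cycle in
a new color for each hole, and discard empty colors. This is a balanced coloring of an
Eulerian digraph, and its polynomial \eqref{eq:F} is $R$. Apply Proposition \ref{prop:dual}
and Lemma \ref{lem:det}.
\end{proof}

\begin{lemma}\label{lem:neg}
A diagram with holes that has no positive crossing, and whose holes are all flanked, is good.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:det}, it suffices to show that $R\in\Lor$. Flanking means that each hole has
the same ends in $G$ as some edge of $G_0$. Assign each hole to one such edge. Since $G$ is
connected, $G_0$ connects all its vertices, and so $G_0$ is an alternating dimap.

Form a new plane digraph $\widehat G$ as follows. If $k$ holes are assigned to the edge
$u\to v$ of $G_0$, replace that edge by $2k+2$ edges drawn side by side. Looking from $u$
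toward $v$, direct them from left to right as
\[
u\to v,\quad v\to u,\quad\dots,\quad u\to v,\quad v\to u.
\]
Every face of $\widehat G$ has a directed boundary, so $\widehat G$ is an alternating dimap.
Its left faces are all the faces of $G_0$, together with $k$ bigons in each bundle. Match these
bigons with the holes assigned to the bundle.

In $\widehat G$, the boundaries of the former left faces of $G_0$ have total Laplacian $L$, and
those of the former right faces have total Laplacian $L^T$. The bigon matched with $h$ has
Laplacian $L_h$. Hence $R$ is obtained from $F_{\widehat G}$, for the face coloring, by setting
the variables of the first group equal to $x$ and those of the second group equal to $y$. By
Proposition \ref{prop:dual} and Lemma \ref{lem:closure}, $R\in\Lor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:both}]
We may assume that the diagram $X$ has a crossing. Every piece is good by Lemmas \ref{lem:pos}
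and \ref{lem:neg}. Gluing along one circle at a time, Lemma \ref{lem:glue} shows that $X$ is
good. As $X$ has no holes, $(xy)^{M/2}A_X(\sqrt{x/y})$ is dually Lorentzian for some $M$. Its
coefficients are those of $\Delta_K(-t)$, so (L5) gives Conjecture \ref{conj} for $K$. To
interchange the signs, take the mirror image.
\end{proof}

\begin{example}\label{ex}
Write $[k]=(x^k-y^k)/(x-y)$. If $G$ is a directed cycle of length $a+b$ with one hole, which
divides it into paths of lengths $a$ and $b$, then $R=[a+b]+\pi[a][b]$. Take a positive piece
with $(a,b)=(2,3)$, whose hole is not flanked, and a negative piece with $(a,b)=(1,2)$, whose
hole is flanked. Up to monomials their polynomials are $[5]+\pi[2][3]$ and $xy[2]+\pi[3]$.
Gluing gives $[5][3]+xy[2]^2[3]$, with coefficients $1,3,6,7,6,3,1$. This is the polynomial of
the knot $8_{10}$.
\end{example}

\subsection{Rational tangles and Montesinos links}

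Collapsing either side of a parallel Conway circle produces a crossing. Its color is the same
for both sides, and we call it the color of the circle. A \textbf{necklace} is a diagram with
holes obtained by doubling each edge of a cycle of length at least two. The bigons created by
the doubling all have one color, and the two remaining regions have the other.

\begin{lemma}\label{lem:necklace}
All crossings of a necklace have the same color. If the necklace has a hole, this is not the
color of the bigons.
\end{lemma}

\begin{proof}
Each vertex has two incoming and two outgoing edges, so the net number of edges directed forward
along the cycle is the same at every bigon. If it is $\pm2$, every vertex is a crossing whose
axial corners lie in bigons. If it is $0$, every corner of a bigon has one incoming and one
outgoing edge, so no such corner is axial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mont}]
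Consider one of the tangles, with crossings $c_1,\dots,c_q$ in order of attachment. Choose nested
Conway circles $C_1,\dots,C_q$ such that $C_j$ encloses $c_1,\dots,c_j$. The circle $C_1$ is
parallel and has the color of $c_1$. For $j<q$, collapsing the inside of $C_j$ and the outside of
$C_{j+1}$ gives a necklace with three vertices, one of which is $c_{j+1}$. Lemma
\ref{lem:necklace} gives the following for each of the circles $C_j$ and $C_{j+1}$.
\begin{enumerate}
\item[(a)] If the circle is parallel, it has the color of $c_{j+1}$.
\item[(b)] If it is antiparallel, the bigon that it shares with $c_{j+1}$ is not axial. The regions
across the two sides of this bigon then contain the axial corners of $c_{j+1}$ and two opposite
corners of the hole.
\end{enumerate}

Cut $X$ along all the antiparallel circles $C_j$, in all the tangles. By (a), $c_j$ and $c_{j+1}$
have the same color whenever $C_j$ is parallel. So each piece lying inside a tangle has crossings
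of a single sign, and by (b) its holes are flanked. One piece remains. Each of its crossings lies
in a tangle whose boundary $C_q$ is parallel, and has the color of $c_q$. By hypothesis these
colors agree, so Theorem \ref{thm:both} applies.

Finally, an alternating Montesinos link has an alternating diagram formed by inserting rational
tangles into a doubled cycle \cite{LT}. If there is only one tangle, the hypothesis is vacuous.
Otherwise, for any orientation, collapsing the tangles gives a necklace. By Lemma
\ref{lem:necklace} all the parallel boundary circles have the same color. By (a), so do the last
crossings of their tangles.
\end{proof}

\section{A note on Fox's conjecture for the remaining alternating links}\label{sec:note}

Theorem \ref{thm:links} expresses the Alexander polynomial of every alternating link as a
specialization $w_\gamma=t^{h(\gamma)}$ of a dually Lorentzian polynomial. When the heights take two
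consecutive values, Lemma \ref{lem:closure} turns this into log-concavity. With three or more values
the dually Lorentzian property alone is not enough, since such a substitution sends $w_0+w_2$ to
$1+t^2$.

The flanking hypothesis also cannot be dropped from Lemma \ref{lem:neg}. Take the negative piece of
Example \ref{ex} with $(a,b)=(2,2)$, so that $R=[4]+\pi(x+y)^2$. The Hessian of $\partial_yN(R)$ in
the variables $(x,y,\pi)$ is
\[
\begin{pmatrix}1&1&2\\1&1&1\\2&1&0\end{pmatrix}.
\]
It has determinant $-1$ and positive trace, and hence two positive eigenvalues. The Hessian of a
Lorentzian quadratic has at most one. So $R\notin\Lor$, and this piece is not good. This limits the
method, not the conjecture: gluing the piece to its positive counterpart gives the log-concave
sequence $1,3,7,10,7,3,1$.

The natural next step is to remove the flanking hypothesis from Theorem \ref{thm:both}, which we have
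not been able to do. Beyond that lie diagrams, such as the standard diagram of the closed braid
$(\sigma_1\sigma_2^{-1})^3$, whose positive and negative crossings cannot be separated by antiparallel
Conway circles at all.

\begin{thebibliography}{99}

\bibitem{AJK} S.~Azarpendar, A.~Juh\'asz and T.~K\'alm\'an,
\emph{On Fox's trapezoidal conjecture}, arXiv:2406.08662.

\bibitem{Ban} I.~Banfield,
\emph{Christoffel words and the strong Fox conjecture for two-bridge knots}, preprint, 2022.

\bibitem{Bon} J.~Boninger,
\emph{An Alexander polynomial refinement for alternating links, with trapezoidal properties},
arXiv:2608.28484.

\bibitem{BH} P.~Br\"and\'en and J.~Huh,
\emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem{BLP} P.~Br\"and\'en, J.~Leake and I.~Pak,
\emph{Lower bounds for contingency tables via Lorentzian polynomials},
Israel J. Math. \textbf{253} (2023), 43--90.

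\bibitem{Con} J.~H.~Conway,
\emph{An enumeration of knots and links, and some of their algebraic properties},
Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\bibitem{Crowell} R.~Crowell,
\emph{Genus of alternating link types}, Ann. of Math. (2) \textbf{69} (1959), 258--275.

\bibitem{Fox} R.~H.~Fox,
\emph{Some problems in knot theory}, Topology of 3-Manifolds and Related Topics,
Prentice-Hall, 1962, 168--176.

\bibitem{GY} Y.~Gao and T.~Yuan,
\emph{Log-concavity of flat arrangement polynomials}, arXiv:2609.33651.

\bibitem{HMV1} E.~S.~Hafner, K.~M\'esz\'aros and A.~Vidinas,
\emph{Log-concavity of the Alexander polynomial}, Int. Math. Res. Not. (2024); arXiv:2303.04733.

\bibitem{HMV2} E.~S.~Hafner, K.~M\'esz\'aros and A.~Vidinas,
\emph{On the Alexander polynomial of special alternating links}, arXiv:2401.14927.

\bibitem{Har} R.~Hartley,
\emph{On two-bridged knot polynomials}, J. Austral. Math. Soc. Ser. A \textbf{28} (1979), 241--249.

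\bibitem{HRS} B.~Huber, J.~Rambau and F.~Santos,
\emph{The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings},
J. Eur. Math. Soc. \textbf{2} (2000), 179--198.

\bibitem{KMP} T.~K\'alm\'an, K.~M\'esz\'aros and A.~Postnikov,
\emph{Trapezodial property of the generalized Alexander polynomial}, arXiv:2504.20967.

\bibitem{LT} W.~B.~R.~Lickorish and M.~B.~Thistlethwaite,
\emph{Some links with non-trivial polynomials and their crossing-numbers},
Comment. Math. Helv. \textbf{63} (1988), 527--539.

\bibitem{Mur58} K.~Murasugi,
\emph{On the Alexander polynomial of the alternating knot},
Osaka Math. J. \textbf{10} (1958), 181--189.

\bibitem{Mur85} K.~Murasugi,
\emph{On the Alexander polynomial of alternating algebraic knots},
J. Austral. Math. Soc. Ser. A \textbf{39} (1985), 317--333.

\bibitem{MS} K.~Murasugi and A.~Stoimenow,
\emph{The Alexander polynomial of planar even valence graphs},
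Adv. in Appl. Math. \textbf{31} (2003), 440--462.

\bibitem{Pos} A.~Postnikov,
\emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\bibitem{RSW} J.~Ross, H.~S\"uss and T.~Wannerer,
\emph{Dually Lorentzian polynomials}, arXiv:2304.08399.

\bibitem{Sto} A.~Stoimenow,
\emph{Newton-like polynomials of links}, Enseign. Math. (2) \textbf{51} (2005), 211--230.

\bibitem{Tot} L.~T\'othm\'er\'esz,
\emph{A geometric proof for the root-independence of the greedoid polynomial of Eulerian branching
greedoids}, J. Combin. Theory Ser. A \textbf{206} (2024).

\end{thebibliography}

\end{document}
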